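\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title[Sharp bounds for order reduction]{Sharp Bounds for the Order Reduction of Surface Singularities in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute constant, how many blowups are needed to lower the order of a purely inseparable surface $x^q+F(y,z)=0$, where $q=p^e$ and $F$ has degree $d\geq 3q$. The answer is $qd^2$. This is a special case of a sharp bound for all monic equations, in every characteristic. For normal surfaces of degree $d$ in three-space the answer is $d^3$. The proof rests on an invariant built from the integer part of the normalized residual order, which does not increase at kangaroo points.
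\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Hauser and Wagner \cite[Theorem 1]{HW} attach to a surface $x^p+F(y,z)=0$ in characteristic $p$ a pair of numbers which, apart from quasi-monomials, drops lexicographically under point blowups. They conclude that finitely many point blowups make $F$ a monomial modulo $p$-th powers or lower the order. Further blowups of points and curves then lower the order in all cases. A lexicographic induction of this kind gives no estimate for the number of blowups, since the second component may jump whenever the first one drops.

In this paper the word ``finitely'' is replaced by the optimal bound. At the same time we drop the assumptions that the order is $p$ and that the equation is purely inseparable.

We divide the residual order by the order $n$ of the surface and call the result $\omega$. At kangaroo points $\omega$ increases. Its integer part, however, satisfies the same proximity inequalities as the multiplicities of a plane curve. It can therefore be compared with the multiplicities of an actual curve, and B\'ezout's theorem bounds the {\it energy}
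$$\cE=\sum_P\ \fl{\omega_P}\Bigl(\omega_P-1+\frac1n\Bigr),$$
where $P$ runs over all infinitely near points. The second half of the paper shows that a unit of energy pays for at most a constant times $n^3$ blowups.

\section{Context}

That the order of a surface can be lowered by blowing up equimultiple points and curves goes back to Beppo Levi and Zariski in characteristic zero, and to Abhyankar and Hironaka in positive characteristic; see \cite{Cut,CJS}. Giraud \cite{Gir83} proved a normal form for $F$ modulo $p$-th powers, by induction on the colength of a logarithmic Jacobian ideal. The approach of \cite{HW} was extended to the orders $p^e$ and to arbitrary hypersurfaces of dimension two by Hauser and Perlega \cite{HP,Per}.

Much less is known about the number of blowups. Piedra and Tornero \cite{PT} ask for a bound on the number of steps before the order drops, and observe that Hironaka's polygon does not provide one. Partial results are in \cite{CST}. In characteristic zero there are very large bounds valid in all dimensions \cite{BGMW}. We know of no earlier bound which is sharp in the order and the degree, in any characteristic.

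Several of our tools are classical. We use Hironaka's polygon \cite{Hir}, Giraud's lemma on derivatives under blowup \cite{Gir75}, and Zariski's theory of complete ideals \cite{Lip}. The terminal situation at which we aim is that of Abhyankar's good points, see \cite{Cut}. Proposition \ref{key} is a variant of Moh's bound \cite{Moh}. Its proof expands a polynomial over the ring of $p^e$-th powers, a device which also underlies \cite{Gir83,SV}. The elimination of $x$ by characteristic polynomials in section \ref{energy} follows Villamayor \cite{Vil}. What is new is the bound for the energy and the count of blowups derived from it.

\section{Results}

The ground field $k$ is algebraically closed, of any characteristic. Let $X$ be a reduced surface in a smooth threefold, of maximal order $n\geq2$. A blowup is {\it permissible} if its center is a closed point or a smooth irreducible curve along which the current strict transform of $X$ has order $n$. Thus every irreducible center is counted. A sequence of such blowups {\it lowers the order} if it leaves no point of order $n$.

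By $C_0$ we denote an absolute constant. The normalized residual order $\omega_P$ at a point $P$ infinitely near to the $(y,z)$-plane is defined in section \ref{inv}. We write $Q\to P$ if $Q$ is proximate to $P$.

\begin{Theo}\label{main}
Let $n\geq2$ and $w\geq1$ be integers, and let $X\subset\A^3$ be defined by a reduced polynomial
$$G=x^n+F_1(y,z)x^{n-1}+\dots+F_n(y,z),\qquad \deg F_i\leq iw .$$

\noindent (i) For every $P$ one has $\sum_{Q\to P}\fl{\omega_Q}\leq\fl{\omega_P}$. If $X$ has no curve of order $n$, then $\cE\leq16w^2$.\smallskip

\noindent (ii) After at most $C_0n^3w^2$ point blowups of the plane one can write, locally at every point,
$$G=M^n\cdot G'\bigl((x-h)/M\bigr).$$
Here $h$ is a regular function, $M$ is a monomial in local coordinates, and $G'$ is a monic polynomial with regular coefficients which has order $<n$ everywhere. The order of $X$ is lowered by at most $C_0n^3w^2$ permissible blowups, whose centers have normal crossings with the exceptional divisor.\smallskip

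\noindent (iii) For every $k$, every $n\geq2$ and every $w\geq3$ there is such a polynomial of the form $G=x^n+F(y,z)$ for which each of the two tasks in (ii) requires at least $n^3w^2/64$ blowups.
\end{Theo}

Rounding $d/q$ to an integer $w$ gives the case of the equations studied in \cite{HW}, for all powers of $p$.

\begin{Cor}
Let $q=p^e$ be a power of the characteristic, and let $F(y,z)$ be a polynomial of degree at most $d$ which is not a $p$-th power, with $d\geq 3q$. After $O(qd^2)$ point blowups, $F$ is locally of the form $M^qF'$ modulo $q$-th powers, with $M$ a monomial and $0<\ord F'<q$. The order of $x^q+F$ falls below $q$ after $O(qd^2)$ permissible blowups. For all $q$ and $d$, both bounds are optimal up to an absolute constant.
\end{Cor}

\begin{Rem}
For $e\geq2$ one cannot ask that $F$ become a monomial; compare the small residual case of \cite{HP}. Take $F=z^q(y^p+z)$. Modulo $q$-th powers it has this same form at every point of the line $z=0$, and point blowups affect only finitely many of these points. Suppose that $F-h^q$ is a unit times a monomial which is not a $q$-th power. Initial forms show that the monomial is $u^{q+1}$ for a coordinate $u$, and $dF=z^qdz$ gives $(u)=(z)$. Then $y^p$ is a $q$-th power modulo $z$, which is false.
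\end{Rem}

The second theorem does not assume a global projection. Let $\Diff^j(G)$ be the ideal generated by the Hasse derivatives of $G$ of order at most $j$.

\begin{Theo}\label{normal}
Let $X=V(G)\subset\A^3$ be a reduced surface of degree at most $d$ and of maximal order $n$, and let $1\leq j<n$.\smallskip

\noindent (i) Let $b$ be a point of order $n$. Let $g_1\in\Diff^1(G)$ and $g_2\in\Diff^j(G)$ be such that $\mu=\dim_k\cO_{\A^3,b}/(G,g_1,g_2)$ is finite. Then the order is lowered above $b$ by at most $C_0\frac{n}{n-j}\,\mu$ permissible blowups.\smallskip

\noindent (ii) If $X$ has order at most $j$ along every curve, its order is lowered by at most $C_0\frac{n}{n-j}\,d^3$ permissible blowups. In particular $2C_0d^3$ blowups suffice if $X$ is normal.\smallskip

\noindent (iii) Whenever $2\leq n\leq d/5$, there is a normal $X$ which requires at least $d^3/4000$ blowups.
\end{Theo}

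Both theorems concern one drop of the order, and we prove no bound for a complete resolution. We also do not know whether $O(d^3)$ blowups suffice for every non-normal surface of degree $d$.

\section{The resolution invariant}\label{inv}

Let $S$ be $\A^2$ or $\Spec k[[y,z]]$, with function field $K$. Let $G\in\cO(S)[x]$ be monic and reduced, of degree $n\geq2$, and put $X=V(G)$.

A {\it model} is a surface obtained from $S$ by finitely many point blowups, and a {\it point} is a closed point of a model. Blowing up $P$ creates a curve $E_P$. Curves and their strict transforms get the same name. So $Q\to P$ means that $Q$ lies on $E_P$ in some model, whereas $Q\in E_P$ is reserved for the points which appear immediately after blowing up $P$. A point is {\it initial}, {\it free} or a {\it corner} if it lies on $0$, $1$ or $2$ exceptional curves. A {\it tree} is a set of points containing the predecessors of its members. Multiplicities at $P$ are denoted by $m_P$. Coordinates $(y,z)$ at $P$ are always chosen so that the exceptional curves through $P$ are coordinate axes.

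\subsection{The polygon}

Let $\nu$ be the order along a curve $C$ of a model, extended to an algebraic closure of $K$. For $h\in K$ write $G(x+h)=x^n+\sum F_i^hx^{n-i}$. With $\alpha$ running over the roots of $G$, put
$$\delta(C)=\delta(\nu)=\sup_{h\in K}\ \min_i\ \nu(F_i^h)/i=\sup_{h\in K}\ \min_\alpha\ \nu(\alpha-h).$$
An element $h$ attains the supremum if and only if the weighted initial form of $G(x+h)$ is not the $n$-th power of a linear polynomial in $x$. Indeed, $h'$ is better than $h$ precisely when all $\alpha-h$ have the same initial form as $h'-h$.

Fix coordinates $(y,z)$ at a point. For $h\in k[[y,z]]$ take the convex hull of the union of the Newton polygons of the $F_i^h$, each scaled by $1/i$. By Hironaka's preparation theorem \cite{Hir}, one can choose $h$ so that at no vertex the initial form of $G(x+h)$ is of the shape $(x-cy^az^b)^n$ with $a,b\in\mathbb N$. Such an $h$ is {\it prepared}, and we denote the resulting polygon by $\Delta$. It is not empty, because $G$ remains reduced in the completion. Each vertex lies in $\frac1i\Z^2$ for some $i\leq n$.

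\begin{Lem}\label{polygon}
Let $v=(a,b)\in\mathbb N^2$ be primitive, and let $\nu$ be the monomial valuation with $\nu(y)=a$, $\nu(z)=b$. Then $\delta(\nu)=\min_{u\in\Delta}\langle u,v\rangle$.
\end{Lem}

\begin{proof}
If the $\nu$-initial form of $G(x+h)$ were an $n$-th power, so would be the initial form at a vertex of the corresponding face. This proves the formula over the fraction field of $k[[y,z]]$. In particular the supremum over $K$ is finite, hence attained. Completion does not change the value group of $\nu$, and the extension of residue fields is separable. So an initial form which is not an $n$-th power does not become one.
\end{proof}

We write $\delta(v)$ for this number. Every $\delta(C)$ is a fraction with denominator at most $n$, so its fractional part $r(C)$ is at most $1-1/n$.

\subsection{Residual order, height and energy}

With $E$ running over the exceptional curves through $P$, define the {\it residual order} and the {\it gain} of $P$ by
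$$\omega_P=\delta(E_P)-\sum_E\delta(E),\qquad
\gamma_P=\fl{\delta(E_P)}-\sum_E\fl{\delta(E)}=\Bigl\lfloor\omega_P+\sum_Er(E)\Bigr\rfloor .$$
Both are nonnegative by Lemma \ref{polygon}. We call $P$ {\it critical} if $\gamma_P\geq1$. For $G=x^q+F$, the number $q\omega_P$ is the usual residual order of $F$ modulo $q$-th powers. For an initial point $O$ let $\cE_O$ be the part of the energy contributed by $O$ and the points above it.

Let $P$ lie on the exceptional curve $E=\{z=0\}$, and let $P=P_1,P_2,\dots$ be the successive points of $E$ above $P$. The {\it height} of $P$ along $E$ is
$$\beta(P,E)=\omega_{P_1}+\omega_{P_2}+\cdots .$$
The curve $E_{P_l}$ is the monomial valuation $(1,l)$, so the sum telescopes. By Lemma \ref{polygon}, $\beta(P,E)$ is the $y$-coordinate of the vertex of $\Delta$ with least $z$-coordinate, diminished by $\delta(\{y=0\})$ if $P$ is a corner.

For a free point we abbreviate $\beta_P=\beta(P,E)$. At a corner $Q=E\cap E'$, the two heights are the side lengths of the smallest axis-parallel rectangle containing the vertices of $\Delta$. In particular one of them vanishes only if the other does. Their sum $H(Q)$ is the {\it size} of $Q$.

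\subsection{Blowups of the surface}

\begin{Lem}\label{division}
(a) Let $D=\sum d_CC$ be a divisor on a model $S'$, with integers $0\leq d_C\leq\delta(C)$, and let $g$ be a local equation of $D$. Locally there is a regular function $h$, unique modulo $g$, such that $G'=g^{-n}G(h+gx)$ has regular coefficients. The function $\delta$ of $G'$ is $\nu\mapsto\delta(\nu)-\nu(g)$.

(b) If $S'=\A^2$, $\deg F_i\leq iw$ and $g$ is a polynomial defining $D$, then $\deg g\leq w$, and $h$ can be chosen as a polynomial such that $G'$ satisfies the same degree bounds as $G$.
\end{Lem}

\begin{proof}
(a) Let $\cB$ be the integral closure of $\cO_{S'}$ in $K[x]/(G)$. It is finite and Cohen--Macaulay, hence locally free, and so is $\cB/\cO_{S'}$. The condition $d_C\leq\delta(C)$ says that the class of $x$ in $\cB/\cO_{S'}$ vanishes to order at least $d_C$ along $C$. Therefore $x=h+gx'$ with $x'\in\cB$, and $G'$ is the characteristic polynomial of $x'$.

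(b) Form $\cB$ on $\mathbb P^2$. Then $x$ is a section of $\cB(w)$, and its class divided by $g$ is a nonzero section of $(\cB/\cO)(w-\deg g)$. Since line bundles on $\mathbb P^2$ have no $H^1$, it lifts to a section $x'\neq0$ of $\cB(w-\deg g)$. The $i$-th coefficient of the characteristic polynomial of $x'$ has degree at most $i(w-\deg g)$. As $\cB$ is reduced, not all of these coefficients vanish.
\end{proof}

The polynomials $G'$ define a surface $X(S',D)$ in an $\A^1$-bundle over $S'$.

\begin{Lem}\label{dictionary}
(a) $X(S',D)$ has a point of order $n$ over $P$ if and only if $\delta(E_P)\geq m_P(D)+1$. This point is unique. Its blowup yields $X(S'',\pi^*D+E_P)$, where $\pi:S''\to S'$ is the blowup of $P$.

(b) The curves of order $n$ on $X(S',D)$ correspond to the curves $C\subset S'$ with $\delta(C)\geq d_C+1$, and map isomorphically onto them. If $C$ is smooth, the blowup of the curve over $C$ yields $X(S',D+C)$.
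\end{Lem}

\begin{proof}
At a point of order $n$, closed or not, the restriction of $G'$ to the fiber is the $n$-th power of a linear polynomial. After a translation of $x$, order $n$ means that the $i$-th coefficient of $G'$ has order at least $i$ for all $i$. With Lemmata \ref{polygon} and \ref{division} this gives both criteria. It also shows that locally the centers have ideals $(x,y,z)$ and $(x,g_C)$, where $g_C$ defines $C$. The strict transform is covered by the charts other than the $x$-chart, where it has the stated form.
\end{proof}

So every sequence of permissible blowups leads to some $X(S',D)$. Near this surface the exceptional divisor is the preimage of the support of $D$. If $X$ has no curve of order $n$, we obtain:
\begin{equation}\label{criterion}
\begin{gathered}
X(S',D)\text{ has no point of order $n$ if and only if}\\
D=\textstyle\sum\fl{\delta(E)}E\text{ and $S'$ has no critical point.}
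\end{gathered}
\end{equation}

\section{Logical structure of the proof}

By \eqref{criterion}, we have to count the points which are critical together with all their predecessors. If $X$ has curves of order $n$, the points needed to resolve these curves are added.

Section \ref{energy} treats the points with $\omega_P\geq1$. The characteristic enters only there. It proves the proximity inequalities and bounds the energy.

Most critical points, however, have $\omega_P<1$. They are critical only because of the fractional parts $r(E)$. Section \ref{count} groups the points into generations, each formed by a free point and the corners which follow it. A unit of energy accounts for $O(n)$ free points, and for generations of total size $O(1)$. A generation of size $H\leq1$ contains $O(n^2+n^3H)$ corners, by a count of lattice points.

Theorem \ref{normal} uses the same count with another bound for the energy (section \ref{second}). The examples are in section \ref{examples}.

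\section{Proof of Theorem \ref{main}\,(i)}\label{energy}

\subsection{Non-increase of the integer part}

For $Q\in E_P$ put $\beta^*(Q)=\fl{\beta(Q,E_P)}$ if $Q$ is free and $r(E_P)=0$. In all other cases put $\beta^*(Q)=\beta(Q,E_P)$.

\begin{Prop}\label{key}
For every point $P$ one has
$$\sum_{Q\in E_P}\beta^*(Q)\leq\omega_P,\qquad\text{and}\qquad\beta(Q,E_P)\leq\omega_P+\tfrac12\ \text{ for all }Q\in E_P .$$
\end{Prop}

\begin{proof}
Translate $x$ so that $h=0$ is prepared at $P$. Put $\delta=\delta(E_P)$ and $t=y/z$. Let $[s,s+L]$ be the set of $y$-coordinates of the face of $\Delta$ on which the sum of the coordinates equals $\delta$.

At the points $t=0$ and $t=\infty$ of $E_P$ the blowup is a monomial substitution, so $h=0$ remains prepared. The heights there are $s$ and $\delta-s-L$, diminished by $\delta(\{y=0\})$ and $\delta(\{z=0\})$ respectively if these curves are exceptional. Their sum is $\omega_P-L$. All other points are free, and it remains to prove both inequalities for them with $L$ in place of $\omega_P$.

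The initial form of $G$ along $E_P$ is $x^n+\sum A_i(t)z^{i\delta}x^{n-i}$, where the exponents of $t$ in $A_i$ lie in $[is,i(s+L)]$. We use repeatedly that a nonzero polynomial whose exponents lie in an interval of length $l$ has at most $l$ roots in $k^*$, counted with multiplicity.

Let $Q$ be the point $t=c\in k^*$, and let $h$ be prepared at $Q$. Both $0$ and $h$ attain $\delta(E_P)$, so $h$ has order at least $\delta$ along $E_P$. Its part of order $\delta$ is $\eta z^\delta$ with $\eta\in k[[t-c]]$, and $\eta=0$ if $\delta\notin\Z$. Put $\bar G=x^n+\sum A_ix^{n-i}$ and $\bar G(x+\eta)=x^n+\sum A_i^\eta x^{n-i}$. Then
$$\beta_Q=\min_i\ \ord_c(A_i^\eta)/i .$$

{\it Case 1: $\delta\notin\Z$.} Choose $i$ with $A_i\neq0$. Counting its roots gives $\sum\beta_Q\leq L$.

{\it Case 2: $\delta\in\Z$ and $\bar G$ has two distinct roots.} Some elementary symmetric function $B$ of the differences of the roots is nonzero, say of degree $l\geq1$. It is a polynomial of weight $l$ in the $A_i$, so its exponents lie in an interval of length $lL$. It is invariant under translations, so $\ord_cB\geq l\beta_Q$. Again $\sum\beta_Q\leq L$.

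{\it Case 3: $\delta\in\Z$ and $\bar G$ has only one root.} This root is not in $k(t)$. Hence the characteristic is $p>0$ and $\bar G=(x^f-\Phi)^{n/f}$, where $f>1$ is a power of $p$ and $\Phi\in k[t]$ is not a $p$-th power. Since $\Phi^{n/f}=\pm A_n$, the exponents of $\Phi$ lie in an interval of length $fL$. Moreover $\ord_c(\Phi-\eta^f)\geq f\beta_Q$.

Write $\Phi=\sum_{0\leq j<f}t^j\Phi_j^f$, and fix $j\geq1$ with $\Phi_j\neq0$. The exponents of $\Phi_j$ lie in an interval of length $L$. The powers $1,t,\dots,t^{f-1}$ form a basis of $k[[t-c]]$ over its subring of $f$-th powers. Therefore $\ord_c\Phi_j\geq\fl{\beta_Q}$, and $\sum\fl{\beta_Q}\leq L$. Finally $d\Phi/dt$ is nonzero and has order at least $f\beta_Q-1$ at $c$. Hence $\beta_Q\leq L+1/f$.
\end{proof}

The points proximate to $P$ which lie at or above $Q\in E_P$ have residual orders with sum $\beta(Q,E_P)$. Their integer parts have sum at most $\beta^*(Q)$. So
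\begin{equation}\label{prox}
\sum_{Q\to P}\fl{\omega_Q}\leq\fl{\omega_P}.
\end{equation}
In particular the points with $\omega_P\geq1$ form a tree.

\subsection{Derivatives}

The ideal $\Diff^j(G)$ does not depend on the coordinates, and it defines the locus of order $>j$. Giraud's lemma \cite{Gir75} states the following. If a point of order $n$ is blown up, with exceptional equation $\epsilon$, then the pullback of $\Diff^j(G)$ lies in $\epsilon^{n-j}\Diff^j(G/\epsilon^n)$ for $j<n$.

\begin{Lem}\label{below}
Let $\omega_P\geq1$, $\nu=\ord_{E_P}$, $j<n$ and $g\in\Diff^j(G)$. Then $\nu(g(\alpha))\geq(n-j)\delta(E_P)$ for every root $\alpha$ of $G$.
\end{Lem}

\begin{proof}
All predecessors of $P$ have residual order at least $1$. By Lemma \ref{dictionary}, their blowups lift to permissible point blowups of $X$. These lead to a surface $X(S',D)$ with $P\in S'$ and $\delta':=\delta(E_P)-m_P(D)\geq\omega_P\geq1$. After a translation of $x$, its equation $G'$ has order $n\delta'$ for the weights $(\delta',1,1)$ of $(x,y,z)$, and its roots have value at least $\delta'$. So the elements of $\Diff^j(G')$ take values at least $(n-j)\delta'$ at the roots. Giraud's lemma supplies the remaining $(n-j)m_P(D)$.
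\end{proof}

\begin{Lem}\label{above}
Let $C\subset\A^2$ be an irreducible curve with $\delta(C)<1$, and let $\nu=\ord_C$. There are $1\leq j\leq n/2$, $g\in\Diff^j(G)$ and a root $\alpha$ with $\nu(g(\alpha))\leq(n-j)\delta(C)$.
\end{Lem}

\begin{proof}
We may localize at the generic point of $C$. If $\delta(C)=0$, the restriction of $G$ to $C$ is not the $n$-th power of a linear polynomial. So it has an irreducible factor of multiplicity $j\leq n/2$. Along the corresponding curve $X$ has order at most $j$, and some $g\in\Diff^j(G)$ does not vanish on that curve.

Let now $\delta(C)=a/b>0$ in lowest terms, so that $b\geq2$. Choose local coordinates with $C=\{y=0\}$, and translate $x$ so that $h=0$ attains $\delta(C)$. Over the algebraic closure of $k(C)$, the initial form of $G$ is $x^{n_0}\prod_i(x^b-c_iy^a)^{j_i}$ with distinct $c_i\neq0$.

Take a root $\alpha$ of value $a/b$, and let $\bar\alpha$ be the residue of $\alpha/y^{a/b}$. The point $(\bar\alpha,1)$ is a smooth point of exactly one factor. So the initial form has there a multiplicity $j=j_i\leq n/2$. One of its Hasse derivatives, of orders $j'$ in $x$ and $j''$ in $y$ with $j'+j''=j$, does not vanish at this point. The same derivative $g$ of $G$ satisfies $\nu(g(\alpha))=(n-j')a/b-j''\leq(n-j)a/b$.
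\end{proof}

\subsection{The bound for the energy}

Let $G$ be as in Theorem \ref{main}, without curves of order $n$, and put $c=1-1/n$. Define
$$\psi(\nu)=\min\ \nu(g(\alpha))/(n-j),$$
where $1\leq j\leq n/2$, $g$ is a Hasse derivative of $G$ of order at most $j$, and $\alpha$ is a root. By Lemma \ref{below}, $\psi(E_P)\geq\delta(E_P)$ whenever $\omega_P\geq1$. By Lemma \ref{above}, $\psi(C)\leq c$ for all curves $C\subset\A^2$.

Let $\chi_l(g)\in k[y,z]$ be the $l$-th elementary symmetric function of the values $g(\alpha)$. Then $\min_\alpha\nu(g(\alpha))=\min_l\nu(\chi_l(g))/l$. Giving $x$ the weight $w$ shows that $\deg\chi_l(g)\leq lnw$. Taking powers, we find an integer $N$ and polynomials $f_i$ of degree at most $2wN$ such that $N\psi(\nu)=\min_i\nu(f_i)$.

Choose successively $4w$ general linear combinations of the $f_i$. They have order exactly $N\psi(C)$ along each of the finitely many curves with $\psi(C)>0$, and no two of them share any other component. Let $\Theta=\sum c_iC_i$ be the divisor of their product, divided by $4wN$. Then
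$$\deg\Theta\leq2w,\qquad c_i\leq c,\qquad Z_P:=\ord_{E_P}\Theta-\delta(E_P)\geq0\ \text{ if }\omega_P\geq1 .$$

Put $m_{iP}=m_P(C_i)$ and $s_P=\sum c_im_{iP}$. Since $c_i\leq c$,
$$s_P\max(s_P-c,0)\leq\sum_ic_i^2m_{iP}(m_{iP}-1)+\sum_{i\neq l}c_ic_lm_{iP}m_{lP}.$$
By the genus formula and B\'ezout's theorem, the sum of the right hand side over all $P$ is at most $(\deg\Theta)^2\leq4w^2$.

Now sum over a finite tree of points with $t_P:=\fl{\omega_P}\geq1$. We have $s_P-\omega_P=Z_P-\sum_{P\to Q}Z_Q$. So \eqref{prox} gives
$$\sum_Pt_P(s_P-\omega_P)=\sum_QZ_Q\Bigl(t_Q-\sum_{P\to Q}t_P\Bigr)\geq0 .$$
Distinguishing the cases $t_P\leq2s_P$ and $t_P>2s_P$, one sees that
$$t_P(s_P-c)\leq2s_P\max(s_P-c,0)+\tfrac12t_P(\omega_P-c).$$
Therefore $\sum t_P(\omega_P-c)\leq\sum t_P(s_P-c)\leq8w^2+\frac12\sum t_P(\omega_P-c)$. As the finite tree was arbitrary, $\cE\leq16w^2$. \qed

\section{Proof of Theorem \ref{main}\,(ii)}\label{count}

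We write $A\ll B$ if $A$ is at most an absolute constant times $B$.

\subsection{Generations}

Let $P$ be a free point on $E$. Its blowup creates one corner $Q_P=E\cap E_P$, and we put $H_P=H(Q_P)$. The {\it generation} of $P$ consists of $P$ and of the corners reached from $P$ through corners only. A {\it successor} of $P$ is a free point whose immediate predecessor belongs to this generation. It is {\it direct} if it lies on $E_P$.

Since $\beta(Q_P,E)=\beta_P-\omega_P$, Proposition \ref{key} gives
\begin{equation}\label{direct}
H_P+\sum_{P'\text{ direct}}\beta^*(P')\leq\beta_P .
\end{equation}
In the same way, if the blowup of a corner $Q$ creates the corners $Q_1,Q_2$, then
$$H(Q_1)+H(Q_2)+\omega_Q+\sum_{P'\in E_Q\text{ free}}\beta^*(P')\leq H(Q).$$
The last sum is also at most $\omega_Q$. Summing over the generation of $P$, we get
\begin{equation}\label{indirect}
H(Q)\leq H_P,\qquad\sum_{Q\text{ corner}}\omega_Q\leq H_P,\qquad\sum_{P'\text{ not direct}}\beta^*(P')\leq\tfrac12H_P .
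\end{equation}
In particular the sum of $\beta^*$ over all successors of $P$ is at most $\beta_P$.

\subsection{Corners}

\begin{Lem}\label{corners}
Let $P$ be a free point and $H=H_P$. The number of corners in its generation which are critical, together with all earlier corners of that generation, is $\ll n^2(1+nH)(1+H)$.
\end{Lem}

\begin{proof}
Let $\Delta$ be the polygon at $Q_P$. The corners correspond to the cones spanned by those bases $(v_1,v_2)$ of $\Z^2$ which arise from the standard basis by repeatedly replacing one vector by $v_1+v_2$. The gain of such a cone is $\fl{\delta(v_1+v_2)}-\fl{\delta(v_1)}-\fl{\delta(v_2)}$. Its {\it label} is the point $\ell\in\Z^2$ with $\langle\ell,v_i\rangle=\fl{\delta(v_i)}+1$ for $i=1,2$. On $\R_{\geq0}^2$ consider the convex function and the convex cone
$$\rho_\ell(v)=\max_{u\in\Delta}\langle\ell-u,v\rangle,\qquad N_\ell=\{v\neq0:\ \rho_\ell(v)\leq0\}.$$
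We have $0<\rho_\ell(v_i)\leq1$. If the gain is $1$, then $0<\rho_\ell(v_1+v_2)\leq1$, and both subcones have the label $\ell$. If the gain is at least $2$, then $v_1+v_2\in N_\ell$.

We need one observation. If $N_\ell$ is not empty and avoids the axes, then $\ell$ lies in the rectangle spanned by the vertices of $\Delta$. Indeed, both coordinates of $\ell$ exceed their minima on $\Delta$. If one of them reached its maximum on the vertices, $\ell-u$ would be nonnegative and nonzero for an extreme vertex $u$. Then $\rho_\ell$ would be positive on the open quadrant.\smallskip

{\it Step 1: at most $2H+1$ cones have gain at least $2$.} By \eqref{indirect}, at most $H$ cones have $\omega\geq1$.

A cone of gain at least $2$ contains $N_\ell$ in its interior. It is determined by $\ell$, being the first cone on the way to $N_\ell$ with $v_1+v_2\in N_\ell$. Suppose that it has $\omega<1$. A vertex $u$ which minimizes $v_1+v_2$ then satisfies $\langle\ell-u,v_i\rangle>-1$ for $i=1,2$. Hence, for $\ell'=\ell+(l,l)$ with $l\geq1$, the function $\rho_{\ell'}$ is positive on the cone. Outside the cone $\rho_{\ell'}\geq\rho_\ell>0$. So $N_{\ell'}$ is empty.

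It follows that the labels of these cones lie on distinct diagonals of $\Z^2$. At most $H+1$ diagonals meet the rectangle.\smallskip

{\it Step 2: the cones of gain $1$.} The remaining cones to be counted fall into at most $4H+3$ clusters. A cluster starts at the first cone or immediately after a cone of gain at least $2$, and continues through cones of gain $1$. We show that each cluster has $\ll n^2(1+nH)$ members.

By \eqref{indirect} we may assume that the cluster starts at the standard basis. Its cones have a common label $\ell$, which we omit from the notation. Let $|v|$ be the sum of the absolute values of the coordinates. We claim that $v=v_1+v_2$ satisfies
$$|v|\leq R:=n+n^2H$$
for every cone of the cluster.

If $N$ is not empty, one of its boundary rays is orthogonal to a nonzero vector $\ell-u$, with $u$ a vertex. By the observation, $|\ell-u|\leq H$. So $N$ contains a lattice vector $v^*$ with $|v^*|\leq nH$. Every cone of the cluster either contains $N$ in its interior or is disjoint from it. In the first case $|v_1+v_2|\leq|v^*|\leq R$.

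Consider now a cone disjoint from $N$, where $N$ may be empty. On the way to it take the first cone $(v_1',v_2')$ which is disjoint from $N$. By what we just saw, $|v_i'|\leq\max(1,nH)$. The vector $v$ lies in the compact polygon cut out of this cone by $\rho\leq1$. Two vertices of this polygon are the points $v_i'/\rho(v_i')$. They have norm at most $R$, because $\rho(v_i')\geq1/n$. Any other nonzero vertex solves $\langle\ell-u,\cdot\rangle=\langle\ell-u',\cdot\rangle=1$ for two vertices $u\neq u'$ of $\Delta$. By Cramer's rule its norm is
$$|u-u'|\,/\,|\det(\ell-u,\ell-u')|\leq n^2H .$$
This proves the claim.

It remains to count the lattice points of the quadrant with $|v|\leq R$ and $0<\rho(v)\leq1$. The sets $\{|v|\leq R,\ \rho\leq t\}$ are convex, of perimeter at most $4R$. Where $\rho>0$, the gradient of $\rho$ is a nonzero vector $\ell-u$, of length at least $1/n$. By the coarea formula our region has area at most $4nR$. Being a difference of two nested convex sets, it contains at most $4nR+O(R)$ lattice points.
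\end{proof}

\subsection{Free points}

A free point $P$ is {\it low} if $\beta_P<1$, and {\it high} otherwise. Successors of low points are low.

\begin{Lem}\label{low}
Let $P$ be low and critical. The points reached from $P$ through critical points, $P$ included, lie in at most $n\beta^*(P)$ generations, and each generation contains at most $n^2$ of them.
\end{Lem}

\begin{proof}
Here a point counts as reached only if it is critical itself. Let $P$ lie on $E=\{z=0\}$, and put $\rho_P=1-r(E)\geq1/n$. Since $P$ is critical, $\rho_P\leq\omega_P\leq\beta_P<1$. Thus $r(E)>0$ and $\beta^*(P)=\beta_P$.

A point reached in the generation of $P$ creates a monomial valuation $(a,b)$ with $1\leq a\leq b$. All gains on the way are positive, so induction gives $\fl{\delta(a,b)}\geq b\fl{\delta(E)}+a+b-1$. On the other hand $\delta(a,b)\leq b\,\delta(E)+a\beta_P$. Hence
$$1\geq\fl{\delta(a,b)}+1-\delta(a,b)\geq b\rho_P+a(1-\beta_P).$$
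This shows that $b\leq n$, which bounds the generation.

As $1-\beta_P\geq1/n$, it also shows that $\rho_{P'}\geq\rho_P+1/n$ for every successor $P'$ which is reached. Put $\Lambda(P)=n(\beta_P-\rho_P)+1\geq1$. If there is at least one such $P'$, then
$$\sum\Lambda(P')\leq\sum n(\beta_{P'}-\rho_P)\leq n(\beta_P-\rho_P)=\Lambda(P)-1 .$$
By induction at most $\Lambda(P)\leq n\beta_P$ free points are reached.
\end{proof}

Fix an initial point $O$ with $\cE_O<\infty$. Note that $\omega_O\leq\cE_O+1$, and that $\sum\fl{\omega_P}\leq n\cE_O$, summed over $O$ and the points above it. An {\it end} is a high point without high successors.

\begin{Lem}\label{high}
Above $O$ there are at most $n\cE_O$ high points and at most $\cE_O+1$ ends. Moreover
$$\sum_{P\text{ high}}\beta_P(\beta_P-1)\ll\cE_O+1 .$$
\end{Lem}

\begin{proof}
By Proposition \ref{key}, $E_Q$ carries at most $\fl{\omega_Q}$ high points. This gives the first bound. The sum of $\fl{\beta}$ over the successors of $P$ is at most $\fl{\beta_P}$. So there are at most $\omega_O$ ends.

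If $\omega_Q\geq1$, the sum of $\beta^*(\beta^*-1)$ over the high points of $E_Q$ is at most $\omega_Q(\omega_Q-1)\leq2\fl{\omega_Q}(\omega_Q-1)$. The sum over all high points is therefore at most $2\cE_O$. We have $\beta(\beta-1)\leq3\beta^*(\beta^*-1)$, except at points with $1<\beta_P<2$ lying on a curve with $r(E)=0$. Call these {\it jump points}. It suffices to show that there are at most $2\cE_O+1$ of them.

By \eqref{direct} and \eqref{indirect}, a point of height $<2$ has at most one high successor. This successor is direct and again has height $<2$. So the high points from a jump point $P_0$ onwards form a chain $P_0,P_1,\dots$ of consecutive points, terminating in an end. Each end accounts for at most one jump point which is the last on its chain.

Otherwise let $P_i$ be the next jump point. Then $\omega_{P_l}\geq1$ for $l<i$, and $\sum_{l<i}\omega_{P_l}$ is an integer. Furthermore $\omega_{P_0}>1$. For if $\omega_{P_0}=1$, Proposition \ref{key} forces $\beta(Q_{P_0},E_{P_0})=0$. Then the other height $\beta_{P_0}-\omega_{P_0}$ of this corner vanishes too, contradicting $\beta_{P_0}>1$. Hence $\sum_{l<i}(\omega_{P_l}-1)\geq1$. These segments are disjoint, so there are at most $\cE_O$ of them.
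\end{proof}

\subsection{The local count}

Let $C\subset S$ be a reduced curve, possibly empty. Let $\cF$ be the tree formed by the infinitely near multiple points of $C$ and by the points of $C$ proximate to them. After blowing up $\cF$, the curve $C$ is smooth and has normal crossings with the exceptional divisor. Let $\cT$ be the smallest tree which contains $\cF$ and every critical point all of whose predecessors are in $\cT$.

Denote by $\cF_O$ and $\cT_O$ the parts at and above $O$. Let $\kappa_O$ be the sum of $m_P(C)^2$ over the multiple points in $\cF_O$. The proximity relations for $C$ give $|\cF_O|\leq\kappa_O$.

\begin{Prop}\label{local}
One has $|\cT_O|\ll n^3(\cE_O+\kappa_O)$.
\end{Prop}

\begin{proof}
Put $B=\cE_O+\kappa_O+1$. Let $\cM$ be the set of free points above $O$ which are high or belong to $\cF$. Then $|\cM|\leq nB$. For $P\in\cM$ put
$$\theta_P=H_P+\sum_{P'\text{ low successor}}\beta^*(P').$$
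By \eqref{direct} and \eqref{indirect} we have $\theta_P\leq2\beta_P$, and $\theta_P\leq2(\beta_P-1)$ if $P$ has a direct high successor. Hence $\theta_P\leq4(\beta_P-1)$, unless $P$ is an end of height $<2$ or a low point of $\cF$. There are at most $B$ such exceptions, and they have $\theta_P\leq4$. Lemma \ref{high} gives
\begin{equation}\label{theta}
\sum_{P\in\cM}\theta_P(1+\theta_P)\ll B .
\end{equation}

{\it Free points outside $\cM$.} In $\cT_O$ these are low and critical, and no point above them is in $\cF$. The earliest ones lie on $E_O$ or are successors of points of $\cM$. By Lemma \ref{low}, their total number is at most $n(\omega_O+\sum\theta_P)\ll nB$, and their generations contain $\ll n^3B$ points of $\cT$. In particular $\cT_O$ has $\ll nB$ free points altogether.

{\it Generations of the points of $\cM$.} Let $f$ be an equation of $C$, and consider the polynomial with roots $f\alpha$. Its function $\delta$ is $\delta(\nu)+\nu(f)$, so its gains are $\gamma_Q+m_Q(C)$. All points of $\cT$ are critical for it. The size of $Q_P=E\cap E_P$ becomes $H_P+k_P$, where
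$$k_P=(C\cdot E)_{Q_P}+(C\cdot E_P)_{Q_P}\leq(C\cdot E)_P .$$
If $k_P>0$, then $(C\cdot E)_P\geq2$, so $E$ was created by a multiple point of $C$. The numbers $(C\cdot E)_P$ along $E$ add up to at most the multiplicity of that point. Hence $\sum k_P\leq\sum k_P^2\leq\kappa_O$. By Lemma \ref{corners} and \eqref{theta}, the number of points of $\cT$ in these generations is
$$\ll\sum_{P\in\cM}\bigl(n^2+n^3(H_P+k_P)(1+H_P+k_P)\bigr)\ll n^3B .$$

{\it Small energy.} We have shown that $|\cT_O|\ll n^3B$. This suffices unless $\kappa_O=0$ and $\cE_O<1/8$. In that case all points of $\cT_O$ are critical. We may assume that $\omega_O\geq1$, so that $\cE_O\geq1/n$.

We claim that $\cT_O$ contains no corner. Let $P\in\cT_O$ be a free point on $E$ with no corner before it. Then $r(E_P)\leq r(E)+\omega_P-1$, and likewise $r(E_O)\leq\omega_O-1$. By induction, $r(E)$ and $r(E_P)$ are at most $\cE_O<1/8$. All residual orders are $<9/8$, so $\beta_P<13/8$ by Proposition \ref{key}. Also $\omega_P\geq1-r(E)>7/8$. Therefore
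$$\omega_{Q_P}+r(E)+r(E_P)\leq\beta_P-\omega_P+r(E)+r(E_P)<1,$$
and $Q_P$ is not critical. This proves the claim. Thus $|\cT_O|\ll nB\ll n\leq n^2\cE_O$.
\end{proof}

\subsection{End of the proof}\label{end}

Let $G$ be as in Theorem \ref{main}. By Lemma \ref{division}\,(b), the divisor $\sum\fl{\delta(C_i)}C_i$, summed over the irreducible curves of $\A^2$, is finite and has an equation $g$ of degree at most $w$. The polynomial $G_1=g^{-n}G(h+gx)$ of that lemma satisfies the same degree bounds and has no curve of order $n$.

Form $\cT$ for $G_1$ and the reduced curve $C$ underlying $g=0$. The genus formula and B\'ezout's theorem give, for each component $C_i$ of $C$,
$$\sum_Pm_P(C_i)\bigl(m_P(C)-1\bigr)\leq w\deg C_i .$$
Hence $\sum\kappa_O\leq2w^2$. With the proximity relations we also get $\sum_{P\in\cF}m_P(g)\leq2w^2$, where $m_P(g)$ refers to the strict transform. Part (i) and Proposition \ref{local} now yield $|\cT|\ll n^3w^2$.

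Let $S'$ be the blowup of $\cT$, and let $D$ be the integer part of $\delta$ on $S'$, formed for $G$. It is the sum of the pullback of $\operatorname{div}g$ and of the corresponding divisor for $G_1$. Its support has normal crossings. By \eqref{criterion} applied to $G_1$, the surface $X(S',D)$ has no point of order $n$. This is the first assertion of (ii), with $M$ a local equation of $D$.

By Lemma \ref{dictionary}, $X(S',D)$ is reached by permissible blowups as follows. First blow up the points of order $n$ over $\cF$. Then blow up the curves over the components of $C$ as often as possible, which takes at most $w$ steps. Finally blow up the points over the rest of $\cT$. Immediately after each point blowup, blow up the curve over the new exceptional curve as often as possible. The support of the current divisor always has normal crossings with the curve in question, which gives the assertion on the centers.

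A point $P$ causes $\gamma_P+m_P(g)$ blowups if $P\in\cF$, and $\gamma_P$ blowups otherwise, the gain being that of $G_1$. Since $\gamma_P\leq\fl{\omega_P}+2$, the total is at most
$$2|\cT|+n\cE+2w^2+w\ll n^3w^2 .$$
This proves (ii). \qed

\section{Proof of Theorem \ref{normal}\,(i) and (ii)}\label{second}

(i) By the Weierstrass preparation theorem, $A=\widehat\cO_{X,b}$ has the form $k[[y,z]][x]/(G)$ with $G$ monic and reduced of degree $n$. No curve of order $n$ passes through $b$, because $\mu$ is finite. Let $O$ be the closed point of $\Spec k[[y,z]]$. We apply section \ref{end} with $C$ empty. All centers lie over $b$, so they are algebraic, and their number is $\ll n^3\cE_O$. It remains to bound $\cE_O$.

Take a finite tree of points with $t_P=\fl{\omega_P}\geq1$. These integers satisfy the proximity inequalities \eqref{prox}. By \cite{Lip} they are therefore the point basis of a complete ideal $I\subset k[[y,z]]$ of finite colength. This means that
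$$\ord_{E_P}I=t_P+\sum_{P\to Q}\ord_{E_Q}I,$$
that the Rees valuations of $I$ are among the $\ord_{E_P}$, and that $I$ has multiplicity $\sum t_P^2$. By induction $\ord_{E_P}I\leq\delta(E_P)$.

By Lemma \ref{below}, the $l$-th coefficient of the characteristic polynomial of $g_2\in A$ is integral over $I^{l(n-j)}$. So $g_2$ is integral over $I^{n-j}A$, and likewise $g_1$ is integral over $I^{n-1}A$. Thus $(g_1^{n-j},g_2^{n-1})$ lies in the integral closure of $I^{(n-1)(n-j)}A$. The ring $A$ is free of rank $n$ over $k[[y,z]]$. Comparing multiplicities gives
$$\mu\geq n(n-1)(n-j)\sum t_P^2 .$$
Since $t_P(\omega_P-1+1/n)\leq2t_P^2$, we obtain $n^3\cE_O\leq4n\mu/(n-j)$.

(ii) Let $g_1$ and $g_2$ be general linear combinations of the Hasse derivatives of $G$ of order at most $1$ and at most $j$. Then $g_1$ vanishes on no component of $X$, and $g_2$ vanishes on no component of the curve $G=g_1=0$. By B\'ezout's theorem, the numbers $\mu$ at the points of order $n$ add up to at most $d^3$. \qed

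\section{Sharpness of the bounds}\label{examples}

Assume that no curve of order $n$ passes over a given initial point. By \eqref{criterion}, every sequence which lowers the order must blow up each point above it which is critical together with all its predecessors. The same holds for the first task of Theorem \ref{main}\,(ii), since by Lemma \ref{dictionary} the stated form is impossible at a critical point.

\begin{proof}[Proof of Theorem \ref{main}\,(iii)]
Put $m=\fl{(w-1)/2}\geq w/4$ and $u=y-z^m$. Let
$$G=x^n+F,\qquad F=z^{n-1}u^{n-1}(u+y^{nm}).$$
Then $\deg F\leq n(2m+1)\leq nw$. The polynomial $F$ has a simple factor through the origin, so $G$ is irreducible.

In the coordinates $(u,z)$ the polygon has the vertices $(1,1-\frac1n)$ and $(1-\frac1n,1-\frac1n+m^2)$. They are not integral, so $h=0$ is prepared. By Lemmata \ref{polygon} and \ref{division}, the Newton polygon of a curve through the origin with $\delta\geq1$ would be a Minkowski summand of $\Delta$. This is impossible: both coordinates have minimum $<1$ on $\Delta$, and the $u$-coordinates of the vertices differ by $1/n$.

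Consider the primitive vectors $(a,b)$ with $1\leq b\leq n$ and $1\leq a\leq nm^2b$. They satisfy
$$\delta(a,b)=a+b-b/n,\qquad\fl{\delta(a,b)}=a+b-1 .$$
The last formula also holds for $(1,0)$ and $(0,1)$. Each of our vectors is created by a monomial blowup as the sum of two earlier ones, and these are again among our vectors or equal to $(1,0)$ or $(0,1)$. So all the points blown up in this process have gain $1$. Their number is
$$nm^2\sum_{b\leq n}\varphi(b)\geq\tfrac14n^3m^2\geq\tfrac1{64}n^3w^2,$$
where $\varphi$ is Euler's function. Here we used that more than half of the pairs in $\{1,\dots,n\}^2$ are coprime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}\,(iii)]
Let $G_0=x^n+y^{n-1}z^{n-1}(y^{n+2}+z^{n+1})$. The vertices of its polygon are not integral. We have $\fl{\delta(1,1)}=2$ and $\fl{\delta(1,2)}=3$, so the two points which create these curves are critical. At the corner where the curves meet, $y=st$ and $z=s^2t$, and
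$$G_0=x^n+(s^3t^2)^n\cdot s^{n-1}t^{n-1}(t+s^n).$$
The factor $(s^3t^2)^n$ does not affect the gains. By the preceding computation with $m=1$, at least $n^3/4$ critical corners follow.

All valuations $(a,b)$ involved satisfy $a\leq b\leq2a$, and hence $a\leq\delta(a,b)<4a$. Give $x$ the weight $\delta(a,b)$. Adding terms of order $>4n$ to $G_0$ does not change its initial form for these weights, and neither does the passage to the Weierstrass polynomial. So the values $\delta(a,b)$, and with them the gains, remain the same.

Put $m=\fl{d/5n}\geq d/10n$. Let $T$ be a polynomial in one variable of degree $m$ with simple roots, and let
$$G=G_0\bigl(T(x),T(y),T(z)\bigr)+L_1T(x)^{4n+1}+L_2T(y)^{4n+1}+L_3T(z)^{4n+1},$$
where the $L_i$ are general polynomials of degree $1$. Then $\deg G\leq(4n+1)m+1\leq d$.

Away from the $m^3$ common zeros of $T(x),T(y),T(z)$, being singular at a given point imposes four independent conditions on the $L_i$. So $X$ is smooth there, and hence normal. Each of the $m^3$ points has order $n$ and requires at least $n^3/4$ blowups. The total is at least $d^3/4000$.
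\end{proof}

\end{document}
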